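\documentclass[twocolumn,aps,prd,nofootinbib,tightenlines,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}

\begin{document}
\title{Sharp Bounds on the Stiffness of Dense Matter\\ from the Gravitational Form Factors of the Nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational waves and heavy pulsars probe the equation of state (EoS) of matter at densities comparable to those inside a nucleon. It has therefore been proposed to read the EoS off the nucleon's energy momentum tensor, which is accessible in deeply virtual exclusive scattering. Existing prescriptions identify the nucleon interior with bulk matter, and they have recently been found to be thermodynamically inconsistent. We replace this identification with an inequality. In any local and causal mean field theory, a class that includes the chiral soliton models used for this problem, the nucleon's energy density $\varepsilon(r)$ and its radial and tangential pressures $p_r(r)$, $p_t(r)$ bound the baryon chemical potential $\mu$ from above at every pressure $P$. At high pressure the bound approaches $\int d^3r\,[(\varepsilon+p_t)(\varepsilon-p_r+2P)]^{1/2}$. We prove that this limit cannot be lowered, by constructing a field theory whose lightest baryon has the prescribed distributions and whose EoS reaches it. We also prove that the same nucleon is compatible with arbitrarily soft matter. The form factors thus do not determine the EoS, but they do set a ceiling on its stiffness, which the negative $D$-term lowers substantially. The results hold at mean field level and are not established for full QCD.
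\end{abstract}

\maketitle

With the merger event GW170817 \cite{GW} and the discovery of two solar mass pulsars \cite{Demorest,Antoniadis}, the Equation of State (EoS) of cold matter at several times nuclear density has become a measurable quantity. Quantum Chromodynamics (QCD) cannot yet be solved in this regime, and much of what is known theoretically takes the form of inequalities. Causality limits how fast the pressure can rise above saturation density \cite{Zeldovich,RR}. Together with thermodynamic stability, it carries perturbative results down to stellar densities \cite{KK}. Lattice simulations without a sign problem bound the pressure from above at given chemical potential \cite{Cohen,MG,FR}.

A different source of information was suggested by Rajan, Gorda, Liuti and Yagi \cite{Rajan}, and considered also in Ref.~\cite{LMT}. The Energy Momentum Tensor (EMT) of the nucleon defines an energy density $\varepsilon(r)$ and a pressure $p(r)$. Eliminating $r$ gives a curve $p(\varepsilon)$, which was taken to be the EoS of quark-gluon matter. The idea was developed with chiral solitons in Ref.~\cite{FKW} and with a chiral confining model in Ref.~\cite{CHP}. Its basis has recently been questioned. Pradhan {\it et al.}\ compared several versions of the prescription and found that none agrees with the thermodynamic pressure \cite{PMCH}, while Liu argued that the nucleon has no thermodynamic pressure at all \cite{Liu}. To our knowledge, no model independent relation between the nucleon EMT and the EoS has been proven, even for classical fields.

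In this Letter we derive such a relation and show that it is the best possible at high pressure. We keep the assumption of locality made in Ref.~\cite{Rajan}, but we do not assume that dense matter resembles the inside of a nucleon. Instead we compress the nucleon into a lattice cell and use the result as a trial state. The cost of the compression depends on the unknown dynamics, yet causality bounds it in terms of the EMT of the {\it free} nucleon.

The matrix element of the total EMT defines three gravitational form factors \cite{Ji,PS},
\begin{multline}
\langle p'|T^{\mu\nu}|p\rangle=\bar U(p')\Big[A(t)\gamma^{(\mu}\bar P^{\nu)}
+B(t)\frac{\bar P^{(\mu}i\sigma^{\nu)\alpha}\Delta_\alpha}{2M}\\
+D(t)\frac{\Delta^\mu\Delta^\nu-g^{\mu\nu}\Delta^2}{4M}\Big]U(p),
\end{multline}
where $M$ is the nucleon mass, $\bar P=(p+p')/2$, $\Delta=p'-p$ and $t=\Delta^2$. They are second Mellin moments of generalized parton distributions, and have been determined in lattice QCD \cite{Hackett} and from dispersion relations \cite{Cao}. Only the sum over quarks and gluons will appear, so that nothing below depends on the renormalization scale. With a tilde denoting the three dimensional Fourier transform in the Breit frame, the spatial distributions are \cite{PS}
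\begin{gather}
\varepsilon=M\Big[A+\frac{t\,(B-D)}{4M^2}\Big]^{\sim},\qquad
p_r=\frac{1}{2Mr}\frac{d\widetilde D}{dr},\nonumber\\
s\equiv p_r-p_t=-\frac r2\,p_r',\qquad w\equiv\varepsilon+p_t .
\label{profiles}
\end{gather}
The relation between the shear $s$ and $p_r'$ expresses momentum conservation. We take the distributions to be continuously differentiable, with
\begin{equation}
w>0,\qquad \varepsilon\le Ce^{-mr},\qquad \int d^3r\,\frac{|s|}{\sqrt w}<\infty
\label{regular}
\end{equation}
for some $m>0$. Where stated, we also use the shape conditions
\begin{equation}
s\ge0,\qquad (\varepsilon-p_r)'\le0 .
\label{shape}
\end{equation}

We treat the nucleon as a static configuration in a mean field theory, as is done for baryons at leading order in $1/N_c$. No Lagrangian is specified. We require only three properties.

(i) {\it Locality.} Configurations that equal the vacuum outside disjoint regions can be juxtaposed, and their energies and baryon numbers add. The vacuum has zero energy. Pulling a configuration back by an orientation preserving bi-Lipschitz map $\bm x\mapsto\bm y(\bm x)$ gives a configuration with the same baryon number and with energy
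\begin{gather}
E=\int d^3x\;e(\bm y,G)=\int d^3y\;\frac{e(\bm y,G)}{J},\nonumber\\
G^{ab}=\partial_iy^a\,\partial_iy^b,\qquad J=\det\nabla\bm y=\sqrt{\det G}.
\label{strain}
\end{gather}
The function $e$ is differentiable in $G$. At $G=1$ it equals the energy density of the original configuration, whose stress is $T^{ab}=2\,\partial e/\partial G^{ab}-e\,\delta^{ab}$. This is the Belinfante tensor of the minimally coupled theory, and we identify it with Eq.~(\ref{profiles}).

(ii) {\it Causality.} At each point of each configuration there are numbers $e_0,e_3\ge0$ and positive semidefinite matrices $E_1,E_2$ such that, for all $G>0$,
\begin{equation}
e(G)\le e_0+\tr(E_1G)+\tr(E_2\cof G)+e_3\det G,
\label{causal}
\end{equation}
with equality at $G=1$. Here $\cof G=G^{-1}\det G$.

(iii) {\it Localization.} For a fixed $\ell$ and every large $R$ there is a configuration of unit baryon number that equals the nucleon for $r<R$ and the vacuum for $r>R+\ell$. Its energy $\delta_R$ in the intermediate shell obeys $R^2\delta_R\to0$. This is the case when exponentially decaying fields are cut off smoothly.

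Property (ii) is the tensor form of the condition $c_s\le1$. Indeed, a perfect fluid has $c_s\le1$ exactly when its energy density is concave in the square of the baryon density, that is, in $\det G$. It then lies below its tangent $\frac12(\varepsilon-p)+\frac12(\varepsilon+p)\det G$. The four terms in Eq.~(\ref{causal}) are the ways in which squared differential forms of degree 0, 1, 2 and 3 respond to strain, as in Manton's description of Skyrmions \cite{Manton}. Hence (ii) holds with equality whenever the energy is a sum of such squares.

This covers potentials, scalar gradients, vector meson mass terms, electric and magnetic energies, and the quartic and sextic Skyrme terms, with arbitrary nonnegative field dependent coefficients. Electric fluxes are pulled back as 2-forms, which preserves Gauss' law, and the time component of a massive vector field is then a 3-form. The $\pi\rho\omega$ model of Refs.~\cite{FKW,PMCH} is of this type. Quarks in the Thomas--Fermi approximation are covered as well. The pull-back preserves phase space volume, and with it the Pauli bound, and for $E_k^2=m_q^2+k^2$ each mode contributes
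\[
J\sqrt{m_q^2+k\!\cdot\! Gk}\le\frac{E_k}{2}\det G+\frac{m_q^2+k\!\cdot\! Gk}{2E_k}.
\]

The zero temperature EoS is given by the lowest enthalpy per baryon,
\begin{equation}
\mu(P)=\inf\frac{E+P\Omega}{N},
\label{mu}
\end{equation}
taken over all periodic configurations, with cell volume $\Omega$ and $N>0$ baryons per cell. The density and the bulk energy density follow from $1/n=d\mu/dP$ and $\varepsilon_B=\mu n-P$. Crystals, uniform phases and first order transitions are all included. An upper bound on $\mu(P)$ limits the energy per baryon from above, and so excludes matter that is too stiff.

Our main result is the following. Let $\rho(r)$ be any continuously differentiable function with $\rho(0)=0$, $0<\rho'\le1$ and $L=\rho(\infty)<\infty$, and define
\begin{equation}
{\cal M}[\rho]=2\pi\!\int_0^\infty\!\! dr\Big[(\varepsilon-p_r)\rho^2\rho'+s\,\frac{\rho^2}{\rho'}+w\,\frac{r^4}{\rho^2\rho'}\Big].
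\label{functional}
\end{equation}
Then in every theory with properties (i)--(iii), and at every $P\ge0$,
\begin{equation}
\mu(P)\le{\cal M}[\rho]+\frac{4\pi L^3}{3\eta}\,P,\qquad \eta=\frac{\pi}{\sqrt{18}} .
\label{main}
\end{equation}
Moreover, let $\mu_{\max}(P)$ be the supremum of $\mu(P)$ over all such theories that share the same nucleon distributions, and let
\begin{equation}
\mu_*(P)=\int d^3r\,\sqrt{(\varepsilon+p_t)(\varepsilon-p_r+2P)} .
\label{mustar}
\end{equation}
There are constants $P_1$ and $C_1$, depending only on the distributions, such that for $P\ge P_1$
\begin{equation}
\mu_*(P)\le\mu_{\max}(P)\le\mu_*(P)+C_1P^{-1/6}.
\label{sharp}
\end{equation}
The left inequality requires Eq.~(\ref{shape}) and holds for all $P$. If $s\equiv0$, then $C_1=0$. In particular $\mu_{\max}=\sqrt{2KP}+o(1)$ at large $P$, with
\begin{equation}
K=\Big(\int d^3r\,\sqrt{\varepsilon+p_t}\Big)^2 .
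\label{K}
\end{equation}

The derivation rests on a pointwise inequality. Consider a compression, meaning $G=1+X$ with $X\ge0$. We use
\begin{align*}
\cof G&=1+\tr X-X+\cof X,\\
\det G&=1+\tr X+\tr\cof X+\det X
\end{align*}
to write the right side of Eq.~(\ref{causal}) as
\begin{equation}
\varepsilon+\tr(QX)+\tr\big[(E_2+e_3)\cof X\big]+e_3\det X,
\label{expand}
\end{equation}
where $Q=E_1+\tr E_2-E_2+e_3$ and scalars multiply the unit matrix. The two sides of Eq.~(\ref{causal}) touch at $G=1$, so their gradients agree there. The matrix $Q$ is therefore measured:
\begin{equation}
Q^{ab}=\tfrac12(\varepsilon\,\delta^{ab}+T^{ab})=\tfrac12\big(w\,\delta^{ab}+s\,\hat r^a\hat r^b\big).
\end{equation}
For any unit vector $u$, the definition of $Q$ gives $0\le u\cdot Qu\le\varepsilon$. This is the dominant energy condition $|p_r|,|p_t|\le\varepsilon$.

The higher terms in Eq.~(\ref{expand}) are not measured, but $Q$ controls them. Given a unit vector $v$, choose a unit vector $u$ orthogonal to both $v$ and $\hat r$. The number $\tr E_2-u\cdot E_2u$ is the trace of $E_2$ in the plane orthogonal to $u$, and that plane contains $v$. Hence
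\begin{equation}
v\cdot(E_2+e_3)v\le u\cdot Qu=\frac w2 .
\end{equation}
Thus $E_2+e_3\le w/2$ as a matrix, and $e_3\le w/2$. Since $\cof X\ge0$ and $\det X\ge0$, Eq.~(\ref{expand}) is at most $\varepsilon+\frac w2(\det G-1)+\frac s2\,\hat r\cdot X\hat r$. We conclude that for every compression
\begin{equation}
e(G)\le\frac{\varepsilon-p_r}{2}+\frac s2\;\hat r\cdot G\hat r+\frac w2\det G .
\label{local}
\end{equation}
All reference to the dynamics has dropped out. It is the {\it tangential} pressure that multiplies the fastest growing term.\footnote{If only the dominant energy condition is known, as for the theories of Refs.~\cite{Gibbons,Wong}, one has $\partial e/\partial G\le e\,G^{-1}$. Integration along the segment from $1$ to $G$ gives $e(G)\le\varepsilon\det G$. Eq.~(\ref{main}) then holds with $(\varepsilon-p_r,\,s,\,w)$ replaced by $(0,\,0,\,2\varepsilon)$.}

We now build the trial state. Take the cut off nucleon of (iii), and move the sphere of radius $r\le R$ to radius $\rho(r)$. The eigenvalues of $G$ are $a^2,b^2,b^2$, with
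\begin{equation}
a=1/\rho'\ge1,\qquad b=r/\rho\ge1,\qquad J=ab^2 .
\end{equation}
By Eqs.~(\ref{strain}) and (\ref{local}), the energy of this region is at most
\begin{equation}
\int d^3r\Big[\frac{\varepsilon-p_r}{2J}+\frac{s\,a^2}{2J}+\frac{wJ}{2}\Big]={\cal M}[\rho],
\label{MJ}
\end{equation}
where we could extend the integral to infinity because the integrand is nonnegative.

Continue the map through the shell $R<r<R+\ell$ with a constant radial factor $a_R\ge1$. There $1\le b\le O(R)$. For $G\ge1$, each term of Eq.~(\ref{causal}) is at most $\det G$ times its value at $G=1$. The compressed shell thus has energy $O(a_RR^2\delta_R)$ and thickness $\ell/a_R$. By (iii) we can let $a_R\to\infty$ so slowly that both vanish as $R\to\infty$. We have obtained one baryon in a ball of radius $L+o(1)$, surrounded by vacuum, with energy at most ${\cal M}[\rho]+o(1)$. A face centered cubic lattice of these balls fills a fraction $\eta$ of space. Inserting it in Eq.~(\ref{mu}) proves Eq.~(\ref{main}).

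Spherical cells were used for a specific soliton model in Ref.~\cite{KPR}, and the stress tensor is known to govern small deformations of soliton crystals \cite{Speight}. Eq.~(\ref{local}) is what allows a finite deformation to be estimated without knowing the model.

Explicit bounds follow by choosing $J(r)$ and setting $\rho^3=3\int_0^r r'^2dr'/J$. Then $b^3$ is the harmonic mean of $J$ over the ball of radius $r$, and $\frac{4\pi}{3}L^3=\int d^3r/J$. Under Eq.~(\ref{shape}) the function $J=1+\lambda(\varepsilon+p_r)^{-1/2}$, with $\lambda>0$, is nondecreasing. So $1\le b^3\le J$, which gives $a\ge1$ and $a^2/J=J/b^4\le J$. With $\sqrt{K_r}=\int d^3r\sqrt{\varepsilon+p_r}$, we get ${\cal M}\le M+\lambda\sqrt{K_r}/2$ and $\frac{4\pi}3L^3\le\sqrt{K_r}/\lambda$. Optimizing over $\lambda$ yields
\begin{equation}
\mu(P)\le M+\sqrt{\frac{2K_rP}{\eta}},\qquad
\frac{\varepsilon_B}{n}\le M+\frac{K_r}{2\eta}\,n .
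\label{closed}
\end{equation}
The second form follows from $\varepsilon_B/n=\mu-P/n$. At all densities, matter thus lies below an EoS of Zel'dovich type \cite{Zeldovich} whose coupling is fixed by the free nucleon.

At high pressure, both the voids and the shear penalty in Eq.~(\ref{closed}) can be removed. There is a volume preserving bi-Lipschitz map of a ball onto a cube \cite{GHKR}. Let its singular values lie in $[1/\kappa,\kappa]$; the constant $\kappa$ does not depend on the size of the ball. If $a,b\ge\kappa$, the radial map followed by this one is still a compression. It has the same $J$, and $\hat r\cdot G\hat r\le\kappa^2a^2$. Since cubes tile space,
\begin{equation}
\mu(P)\le\int d^3r\Big[\frac{\varepsilon-p_r+2P}{2J}+\frac{wJ}{2}+\frac{\kappa^2|s|J}{2b^4}\Big].
\label{cube}
\end{equation}
We choose $J^2=(\varepsilon-p_r+2P)/w$, for which the first two terms give $\mu_*(P)$. For $P\ge\sup\varepsilon$ we have $2P\le wJ^2\le4P$. As $w$ is bounded, and is positive at the origin, the harmonic mean satisfies
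\[
c\,P^{1/2}\le b^3\le c'P^{1/2}(1+r)^3 ,
\]
with positive constants that depend only on $w$. It follows that $a=J/b^2\ge c''P^{1/6}w^{-1/2}(1+r)^{-2}$. Because $w\le2\varepsilon$ decays exponentially, $a,b\ge\kappa$ everywhere once $P$ exceeds some $P_1$. The last term of Eq.~(\ref{cube}) is at most a constant times $P^{1/2-2/3}\int d^3r\,|s|/\sqrt w$. This proves the right inequality in Eq.~(\ref{sharp}).

To prove the left inequality, we turn Eq.~(\ref{local}) into a field theory. Take any distributions that obey momentum conservation, the dominant energy condition and Eqs.~(\ref{regular}) and (\ref{shape}). Let the field $\bm y$ take values in $\mathbb R^3\cup\{\infty\}\simeq SU(2)$, with the vacuum at $\bm y=\infty$ and baryon number equal to the degree. Fields are continuous maps into the sphere that are locally Lipschitz where finite. We set
\begin{equation}
e=V+\frac s2\big(\nabla|\bm y|\big)^2+\frac w2J^2,\qquad V=\frac{\varepsilon-p_r}{2},
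\label{theory}
\end{equation}
where $J=\det\nabla\bm y$ and the functions $V,s,w$ are evaluated at $|\bm y|$. This is the static energy of a Lorentz invariant theory, since $J$ is the time component of a topological current. It is the BPS Skyrme model with an added gradient term. In the usual coordinates on $SU(2)$ its last term is $K/2$ times the squared baryon density.

Properties (i) and (ii) are evident. The configuration $\bm y=\bm x$ has energy density $V+(s+w)/2=\varepsilon$, radial pressure $s+w-\varepsilon=p_r$ and tangential pressure $w-\varepsilon=p_t$, as prescribed. For (iii), map the shell onto $|\bm y|>R$ by $|\bm x|=R+\ell\,[1-e^{-(|\bm y|-R)/\ell}]$ with $\ell>1/m$. This is a compression with $J\le e^{(|\bm y|-R)/\ell}|\bm y|^2/R^2$, so that $\delta_R\le\int_{|\bm y|>R}d^3y\,\varepsilon J=O(R^2e^{-mR})$.

For every configuration, $e+P\ge|J|\sqrt{2w(V+P)}$. A map of degree $N$ covers almost every value of $\bm y$ at least $|N|$ times. Changing variables to $\bm y$ therefore gives
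\begin{equation}
E+P\Omega\ge|N|\,\mu_*(P),
\label{bps}
\end{equation}
which is the desired inequality. For $s=0$ this is the known enthalpy of BPS Skyrmions \cite{Adam1,Adam2}. What Eq.~(\ref{sharp}) adds is that it bounds all other theories with the same nucleon, and that the bound extends to nonzero shear.

We must still show that $\bm y=\bm x$ deserves to be called the nucleon of this theory, namely that no baryon is lighter. We do so by spherical rearrangement \cite{PolyaSzego}. Consider any configuration of degree one that equals the vacuum outside a bounded region. Let $\frac{4\pi}{3}\rho(r)^3$ be the volume of the set $|\bm y|<r$, so that $\rho$ is bounded and nondecreasing. Put $g=|\nabla|\bm y||$. On almost every level surface $|\bm y|=r$,
\begin{gather*}
\int\frac{dS}{g}\le4\pi\rho^2\rho',\qquad \int dS\ge4\pi\rho^2,\\
\int\frac{|J|\,dS}{g}\ge4\pi r^2 .
\end{gather*}
The first relation is the coarea formula \cite{EG} and the second is the isoperimetric inequality. The third follows from the area and coarea formulas, because the map is onto and $J$ vanishes wherever $g$ does. The Cauchy--Schwarz inequality now gives $\int g\,dS\ge4\pi\rho^2/\rho'$ and $\int J^2dS/g\ge4\pi r^4/(\rho^2\rho')$. Writing $V(|\bm y|)=-\int_{|\bm y|}^\infty V'dr$, we arrive at
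\begin{equation}
\frac{E}{4\pi}\ge\int_0^\infty\!dr\Big[-V'\frac{\rho^3}{3}+\frac s2\frac{\rho^2}{\rho'}+\frac w2\frac{r^4}{\rho^2\rho'}\Big].
\label{rearranged}
\end{equation}

By Eq.~(\ref{shape}), each term is a convex function of the two positive variables $(\rho,\rho')$. The integrand thus lies above its tangent plane at $(r,1)$. With $\xi=\rho-r$ and $k=(\varepsilon+p_r)r^2/2$, this plane is
\[
\Big[-\frac{V'r^3}{3}+k\Big]+\big[-V'r^2+(s-w)r\big]\xi-k\xi' .
\]
The first bracket integrates to $M/4\pi$. The second bracket equals $-k'$, since
\[
-V'r^2+(s-w)r+k'=r^2p_r'+2sr=0
\]
by momentum conservation. Finally $\int_0^{r_0}(k'\xi+k\xi')\,dr\le k(r_0)\xi(r_0)$, because $k\ge0$ and the singular part of $d\rho$ is nonnegative. This boundary term vanishes as $r_0\to\infty$. Hence $E\ge M$, and the prescribed nucleon is a global minimum.

The same construction shows what the form factors cannot do. Add to any theory a decoupled field of the form (\ref{theory}) that also carries baryon number. Give it $p_r=p_t=0$ and $\varepsilon=\lambda^3\hat\varepsilon(\lambda r)$, with mass $M'>M$. By Eq.~(\ref{bps}) at $P=0$, every state in which the new field has nonzero degree costs at least $M'$. The lightest baryon and all of its form factors are unchanged. However, a cut off soliton of the new field has energy arbitrarily close to $M'$ and volume proportional to $\lambda^{-3}$. Taking $M'$ close to $M$ and $\lambda$ large, we can keep $\mu(P)$ below $M+\delta$ up to any given pressure, for any $\delta>0$. The nucleon is therefore compatible with arbitrarily soft matter, as well as with the stiff matter of Eq.~(\ref{bps}). No rule that assigns a single EoS to the nucleon distributions, whether by eliminating $r$ or otherwise, can be valid throughout this class.

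Nor can causality be dropped. Adding $\Lambda w\,[\max(J^2-1,0)]^2$ to Eq.~(\ref{theory}) leaves the nucleon unchanged. The argument leading to Eq.~(\ref{bps}) then gives $\mu(P)\ge\int d^3y\,f_\Lambda$, where $f_\Lambda$ is the infimum over $J>0$ of $(P+\Lambda w[\max(J^2-1,0)]^2)/J$. As $\Lambda\to\infty$, $f_\Lambda$ increases to $P$ at every point, so $\mu(P)$ diverges for all $P>0$.

Neutron star observations are usually displayed in the $(\varepsilon_B,P)$ plane, and we now transfer the bound there. Dilate a periodic configuration of density $n$ uniformly, so that $G=z$ and the density becomes $nz^{3/2}$. Since $z\le(2+z^3)/3$ and $z^2\le(1+2z^3)/3$, Eq.~(\ref{causal}) bounds its mean energy density by $\alpha+\beta z^3$, with $\alpha,\beta\ge0$ and equality at $z=1$. Minimizing the resulting enthalpy per baryon over $z$ gives $2\sqrt{\beta(\alpha+P)}/n$. This number lies between $\mu(P)$ and the enthalpy per baryon at $z=1$. Consequently $\mu^2=\inf4\beta(\alpha+P)/n^2$ is an infimum of linear functions of $P$, and is concave. With $\mu_0=\mu(0)$, concavity gives $\mu^2-\mu_0^2\ge2\mu P/n$, or
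\begin{equation}
\varepsilon_B\ge P+\frac{2\mu_0^2\,P}{\bar\mu(P)^2-\mu_0^2},
\label{plane}
\end{equation}
where $\bar\mu$ is any of our upper bounds on $\mu$. At large $P$ the right side tends to $P+\mu_0^2/K$. Conversely, every point $(\mu,P)$ inferred from neutron stars constrains the form factors through Eq.~(\ref{main}). This gives a precise form to the mutual constraint envisaged in Ref.~\cite{Rajan}.

The size of $K$ depends strongly on the $D$-term. From Eq.~(\ref{profiles}) one finds $\int d^3r\,r^2p_r=-3D(0)/2M$ and
\begin{align}
W\equiv\int d^3r\,w&=M-\frac12\int d^3r\,p_r,\nonumber\\
\int d^3r\,r^2w&=M\langle r^2\rangle_{\rm mass}+\frac{9D(0)}{4M}.
\end{align}
The central values of Ref.~\cite{Cao} are $D(0)=-3.38$, a mass radius of $0.70$ fm, and a mechanical radius, the rms radius of $p_r$, of $0.72$ fm. They give $\int d^3r\,p_r=0.41$ GeV, $W=0.74$ GeV, and an rms radius of only $0.44$ fm for $w$.

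As an illustration, take $w\propto e^{-r/l}$ and $p_r\propto e^{-r/l'}$ with these moments, so that $l=0.128$ fm and $l'=0.208$ fm. Then $K=512\pi l^3W\simeq2.5$ GeV\,fm$^3$. An exponential $\varepsilon$ with the same mass radius and no stress would give $12$ GeV\,fm$^3$. For comparison, the stiffest causal continuation of saturated nuclear matter, with $\mu_0=0.923$ GeV and $n_0=0.16$ fm$^{-3}$, has $\mu^2\simeq2P\mu_0/n_0$ with $\mu_0/n_0=5.8$ GeV\,fm$^3$.

A bound at finite density follows from $\rho=L(1-e^{-r/L})$ with $L=4l$, which corresponds to $n=1.3$ fm$^{-3}$. With $\gamma=l'/L$, the three terms of Eq.~(\ref{MJ}) are bounded by
\begin{gather*}
\frac12\int d^3r\,(\varepsilon-p_r)=0.27\ {\rm GeV},\\
\frac{(1-\gamma)^{-2}+(1+\gamma)^{-2}-2}{8\gamma^2}\int d^3r\,p_r=0.41\ {\rm GeV},\\
384\,W\sum_{j\ge1}\frac{j}{(j+2)^5}=2.39\ {\rm GeV}.
\end{gather*}
The energy per baryon is thus at most $3.1$ GeV, whereas the causal continuation from saturation allows $\frac12\mu_0(n/n_0+n_0/n)=3.9$ GeV. These numbers depend on the assumed shapes. Exponentials omit the pion cloud, which would raise $K$ and could remove the gain. The constraints that use perturbative QCD \cite{KK} also remain numerically stronger.

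The scope of the proofs should be kept in mind. They do not include quantum fluctuations, higher derivative couplings, electromagnetism or the symmetry energy. For the physical nucleon the Breit frame distributions receive relativistic corrections, and the spin current can violate pointwise energy conditions \cite{DN}. Applying our bounds to QCD therefore assumes a mean field description. The pressure $P_1$ is also not optimized, and below it we have not shown that Eq.~(\ref{main}) is the best bound.

In conclusion, we have determined what the gravitational form factors of the nucleon imply for dense matter in local, causal mean field theories. They do not fix the EoS, and they place no limit on its softness. They do limit its stiffness at every density, through Eq.~(\ref{main}), and at high pressure Eq.~(\ref{sharp}) gives the optimal limit. The controlling quantity is neither the isotropic nor the radial pressure used in earlier work, but the tangential enthalpy $\varepsilon+p_t$. Its radial dependence, including the tail, is what experiments at Jefferson Lab and the Electron Ion Collider would need to determine in order to constrain neutron stars in this way.

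\end{document}
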